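\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

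\title{Near-optimal Gabor phase retrieval in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given non-negative data $b$ on a time-frequency lattice, spectrogram inversion asks for a signal $g\in L^2(\R^d)$ whose Gabor magnitudes $|\G g|$ fit $b$ best in the least squares sense. We show that this non-convex problem can be solved in polynomial time up to logarithmic factors. For a small tolerance $\eta$ and a lattice of mesh size about $\log^{-4}(1/\eta)$, one semidefinite program followed by random rounding produces $g$ with
$$
\big\||\G g|-b\big\|\le \log^C(1/\eta)\,\inf_{f\in L^2(\R^d)}\big\||\G f|-b\big\|+\eta\|b\|.
$$
The finite array $b$ is arbitrary, and $C$ depends only on $d$. In particular, no connectedness of the spectrogram and no smallness of the noise is assumed. It follows that every signal can be recovered from noisy samples as accurately as its own $L^2$-stability permits, up to a polylogarithmic inflation of the noise level and the tolerance $\eta$. For $d=1$ we also obtain a local reconstruction whose error is linear in the noise and in the Poincar\'e constant of the spectrogram.
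\end{abstract}

\maketitle

\section{Introduction}
Detectors in diffraction imaging record intensities, and many methods in audio processing act on magnitudes alone. In both cases one is left with a phase retrieval problem, in which a signal has to be found from the moduli of linear measurements. One wants to know whether the signal is determined, whether it is determined stably, and whether it can be computed. We refer to \cite{GKR} for an overview.

In general the last question is much harder than the other two. For arbitrary real measurement vectors it is already NP-hard to decide whether the data can be fitted exactly \cite{FMNW}. This article shows that the short-time Fourier transform with Gaussian window behaves differently. Up to logarithmic factors, whatever its magnitudes determine stably can also be computed efficiently.

\subsection{Problem formulation and related results}
\begin{defn}
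The \emph{Gabor transform} of $f\in L^2(\R^d)$ is
\[
\G f(x,y):=2^{d/4}\int_{\R^d}f(t)\,e^{-\pi|t-x|^2}e^{-2\pi\mi t\cdot y}\,dt,\qquad x,y\in\R^d.
\]
For $h>0$ we write $\Lambda:=h\Z^{2d}$ and $\|v\|_\Lambda^2:=h^{2d}\sum_{\lambda\in\Lambda}|v(\lambda)|^2$.
\end{defn}
Given finitely supported data $b:\Lambda\to[0,\infty)$, we study the problem
\begin{equation}\label{eq:LS}
\text{minimize}\quad \big\||\G g|-b\big\|_\Lambda\quad\text{over }g\in L^2(\R^d).
\end{equation}
It goes back to Griffin and Lim \cite{GL}. The data may be a noisy measurement, but it may also be an edited or synthesized array which is not the modulus of any Gabor transform. The Griffin--Lim iteration and its accelerations \cite{NNBB} are the standard tools for \eqref{eq:LS}. Their convergence theory concerns critical points and does not compare the result with the global minimum.

Stability theory describes what a good solution of \eqref{eq:LS} says about an underlying signal. The problem is severely ill-posed \cite{AG}, and no lattice determines all signals \cite{AW,GLi22}. On the other hand, Grohs and Rathmair \cite{GR19,GR22}, following \cite{ADGY}, bounded the local stability constant in terms of the connectedness of the spectrogram, with the data measured in a weighted Sobolev norm. In \cite{GR21}, which is the starting point of the present work, they passed to the $L^2$-norm of the spectrogram and to finitely many samples, with H\"older exponent $1/2$. Recently Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT} proved Lipschitz stability in $L^2$ at finite combinations of Hermite functions, whereas it fails on a dense set of signals \cite{APTW}. None of these results provides a way to find the signal.

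Algorithms with recovery guarantees are known for finite-dimensional models under conditions on the signal and the window \cite{JEH,BEB,IPSV}, and for Gaussian shift-invariant spaces \cite{GLi24}. The work closest to ours is that of Jaming and Rathmair \cite{JR}, who treat general $f\in L^2(\R)$ by means of two semidefinite programs. They assume that the uniform error $\varepsilon$ in the samples of $|\G f|^2$ is small compared with the square of the spectral gap of a graph attached to $f$, and obtain a reconstruction error of order $\varepsilon^{1/4}$.

All these guarantees require the data to be close to the magnitudes of a well-behaved signal. We are not aware of an efficient method whose residual in \eqref{eq:LS} is known to be comparable to the optimal one.

\subsection{This paper}
Our aim is to provide such a method. Throughout, $C$ and $n_0$ denote constants which depend only on $d$, and we fix an integer $n$ and a mesh size $h$ with
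\begin{equation}\label{eq:param}
n\ge n_0,\qquad n^{-5}\le h\le n^{-4}.
\end{equation}
One should think of $n$ as the number of digits of precision.

\subsubsection{Fitting arbitrary data}
The main result is established in Section \ref{sec:fit}.
\begin{thmlet}[Theorem \ref{thm:main}, simplified]\label{thm:A}
There is a randomized algorithm which takes any $b:\Lambda\to[0,\infty)$ with $N$ non-zero entries, runs in time polynomial in $N$ and $n$, and returns a finite linear combination $g$ of time-frequency shifted Gaussians such that, with probability at least $1-2^{-n}$,
\[
\big\||\G g|-b\big\|_\Lambda\le n^C\inf_{f\in L^2(\R^d)}\big\||\G f|-b\big\|_\Lambda+e^{-n}\|b\|_\Lambda .
\]
\end{thmlet}
The factor $n^C$ depends neither on the data nor on the size of the region they occupy. Corollary \ref{cor:cont} gives the same statement for data $b\in L^2(\R^{2d})$.

The algorithm minimizes the sum of two quadratic forms in the unknown phases. The first is the PhaseCut objective of Waldspurger, d'Aspremont and Mallat \cite{WdM}; for an earlier convex approach to spectrogram inversion see \cite{SS}. The second is a weighted angular synchronization objective, as in \cite{Si,IPSV,FKM}. Its relative phases come from extending the spectrogram holomorphically. That idea is used in \cite{GR21,JR}, and its infinitesimal form underlies the method of \cite{PBS}. We solve the semidefinite relaxation and round with a Gaussian vector, as in \cite{GW,SZY}.

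The general bounds for this rounding lose a fixed fraction of $\|b\|_\Lambda$, so they say nothing when the optimal residual is small. The new ingredient is Proposition \ref{prop:key}. Take any competitor $f$ and divide all phases by those of $\G f$. Then our objective controls a graph Dirichlet form with non-negative weights, and this form in turn controls the residual. On such a form, rounding costs only logarithmic factors.

The difficulty is that this comparison has to hold uniformly in $f$, although relative phases cannot be read off stably near a cluster of zeros of $\G f$. We show that every small disc on which $\G f$ is not negligible is enclosed by a curve near which $|\G f|$ is essentially constant. The synchronization term controls the phase along this curve. The PhaseCut term and the maximum principle then control it inside.

\subsubsection{Recovery from noisy samples}
The stability of phase retrieval at $f$ is described by the modulus of continuity
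\[
\omega_f(\varepsilon):=\sup\Big\{\min_{\tau\in\torus}\|g-\tau f\|_{L^2(\R^d)}:\ \big\||\G g|-|\G f|\big\|_{L^2(\R^{2d})}\le\varepsilon\Big\}.
\]
It limits every method. Indeed, if $g$ is as in the supremum, then $|\G f|$ is an admissible measurement of both $f$ and $g$ at noise level $\varepsilon$, and any output misses one of them by at least half their distance. In Section \ref{sec:rec} we show that the algorithm nearly attains this limit at every signal.
\begin{thmlet}\label{thm:B}
Let $f\in L^2(\R^d)$, and let $b\ge0$ be finitely supported with $\|b-|\G f|\|_\Lambda\le\varepsilon$. With probability at least $1-2^{-n}$, the output $g$ of the algorithm satisfies
\[
\big\||\G g|-|\G f|\big\|_{L^2(\R^{2d})}\le n^C\varepsilon+e^{-n}\|f\|,
\]
and hence $\min_{\tau\in\torus}\|g-\tau f\|\le\omega_f\big(n^C\varepsilon+e^{-n}\|f\|\big)$.
\end{thmlet}
Thus every $L^2$-stability estimate becomes a guarantee for one and the same algorithm. For example, by \cite{BDPRT} the error is at most $C_f(n^C\varepsilon+e^{-n}\|f\|)$ when $f$ is a finite combination of Hermite functions. Some additive term is unavoidable, since lattice samples do not determine $|\G f|$.

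\subsubsection{Local reconstruction}
Let $d=1$ and let $\Omega\subseteq\R^2$ be a bounded domain. Denote by $C_P(f,\Omega)$ the least constant such that
\[
\min_{\gamma\in\C}\|(\vartheta-\gamma)\G f\|_{L^2(\Omega)}\le C_P(f,\Omega)\,\big\||\nabla\vartheta|\,\G f\big\|_{L^2(\Omega)}
\]
for all Lipschitz functions $\vartheta:\R^2\to\C$. By Cheeger's inequality it is at most a constant multiple of the reciprocal Cheeger constant of the weight $|\G f|^2$ on $\Omega$.
\begin{thmlet}\label{thm:C}
Let $f\in L^2(\R)$ and $\Lambda':=\{\lambda\in\Lambda:\dist(\lambda,\Omega)\le 2n\}$. Suppose that $b\ge0$ is supported in $\Lambda'$ and $h^2\sum_{\Lambda'}(b-|\G f|)^2\le\varepsilon^2$. Then the algorithm, run with the weight $e^{-\dist(\cdot,\Omega)}$, returns $g$ such that with probability at least $1-2^{-n}$
\[
\min_{\tau\in\torus}\|\G g-\tau\G f\|_{L^2(\Omega)}\le\big(1+C_P(f,\Omega)\big)\big(n^C\varepsilon+e^{-n}\|f\|\big).
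\]
\end{thmlet}
In contrast to \cite{GR21,JR}, the bound is linear in the noise. In contrast to \cite{JR}, it holds at every noise level.

\begin{rem}
The mesh size in \eqref{eq:param} is polylogarithmic in the precision, as in \cite{GR21,JR}, but with a larger exponent; in \cite{JR} it is of order $n^{-1/2}$. We have not tried to make $C$ or $n_0$ small, and we make no claim about practical performance. We do not know whether $n^C$ can be replaced by a constant in Theorem \ref{thm:A}.
\end{rem}

\subsection{Notation}
We identify $(x,y)\in\R^{2d}$ with $z=x-\mi y\in\C^d$. Lebesgue measure is denoted by $A$, and $B_t(z)$ is the open disc of radius $t$ about $z\in\C$, with $B_t:=B_t(0)$. We put $\sgn z:=z/|z|$ and $\sgn0:=1$. Inner products are linear in the first argument, and a norm of a signal without subscript is its $L^2$-norm. The norm $\|\cdot\|_{\Lambda+s}$ is defined like $\|\cdot\|_\Lambda$. We set
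\[
\delta:=e^{-2n},\qquad r:=10nh .
\]
We write $X\lesssim Y$ for $X\le CY$, and $X\lap Y$ for $X\le n^CY$. Thus $h^{-1}\lap1$, and a ball of radius $n$ contains $\lap1$ lattice points. Functions may take values in $\C^k$, in which case linear operators act componentwise. No constant depends on $k$.

\section{Fitting arbitrary data}\label{sec:fit}
We describe the algorithm and reduce its analysis to three inequalities. These are proved first for $d=1$, and then in general by restricting to complex lines.

\subsection{Prerequisites}
For $z=x-\mi y$ let $\varphi_z(t):=2^{d/4}e^{-\pi\mi x\cdot y}e^{2\pi\mi t\cdot y}e^{-\pi|t-x|^2}$ and
\[
Vf(z):=\langle f,\varphi_z\rangle=e^{\pi\mi x\cdot y}\G f(x,y).
\]
The unimodular factor affects none of our statements, so we work with $V$. We recall from \cite[Chapter 3]{Gr} that $V:L^2(\R^d)\to L^2(\C^d)$ is an isometry, that $Vf(z)=F(z)e^{-\pi|z|^2/2}$ with $F$ entire, and that
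\begin{equation}\label{eq:kernel}
\langle\varphi_\zeta,\varphi_z\rangle=e^{\pi z\cdot\bar\zeta-\frac\pi2|z|^2-\frac\pi2|\zeta|^2},\qquad|\langle\varphi_\zeta,\varphi_z\rangle|=e^{-\frac\pi2|z-\zeta|^2}.
\end{equation}
Let $Tf:=Vf|_\Lambda$. Its adjoint is $T^*v=h^{2d}\sum_\lambda v(\lambda)\varphi_\lambda$, and we put $\Gamma:=TT^*$.

A \emph{weight} is a function $w:\C^d\to(0,1]$ such that $\log w$ is $1$-Lipschitz. We fix a weight once and for all. For Theorems \ref{thm:A} and \ref{thm:B} the reader may take $w=1$.

\begin{lem}\label{lem:frame}
For all $s\in\C^d$, $\psi\in L^2(\R^d)$ and $v\in\ell^2(\Lambda)$ the following hold.
\begin{enumerate}[(i)]
\item $\big|\|V\psi\|_{\Lambda+s}^2-\|\psi\|^2\big|\le\delta\|\psi\|^2$. In particular $\|T^*T-I\|\le\delta$.
\item $\|wVT^*v\|_{\Lambda+s}\lesssim\|wv\|_\Lambda$. In particular $\|w\Gamma v\|_\Lambda\lesssim\|wv\|_\Lambda$.
\item $\|wV\psi\|_{\Lambda+s}\lesssim\|wT\psi\|_\Lambda+\delta\|\psi\|$.
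\item $\|w(I-\Gamma)v\|_\Lambda\lesssim\|w(v-T\psi)\|_\Lambda+\delta\|\psi\|$.
\end{enumerate}
\end{lem}
\begin{proof}
Up to a rotation and a complex conjugation, the Fourier transform of $|V\psi|^2$ is the product of the ambiguity functions of $\psi$ and $\varphi_0$. Its modulus at $\xi$ is therefore at most $\|\psi\|^2e^{-\pi|\xi|^2/2}$. Poisson summation gives (i) for Schwartz functions, because $h^{-2}\ge n^8$, and the general case follows by density.

Part (ii) is Schur's test, using \eqref{eq:kernel} and $w(z)\le e^{|z-\zeta|}w(\zeta)$. For (iii) write $\psi=T^*T\psi+(I-T^*T)\psi$. For (iv) use (ii) and $(I-\Gamma)T\psi=T(I-T^*T)\psi$.
\end{proof}

Suppose for the moment that $d=1$. For $c\in\C$ the entire function $F_c(\zeta):=F(c+\zeta)e^{-\pi\bar c\zeta-\pi|c|^2/2}$ satisfies
\begin{equation}\label{eq:recenter}
Vf(c+\zeta)=F_c(\zeta)\,e^{-\frac\pi2|\zeta|^2+\pi\mi\im(\bar c\zeta)} .
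\end{equation}
We put $\M f(c):=\sup_{|z-c|\le3}|Vf(z)|$. The mean value inequality and \eqref{eq:recenter} give $\M f(c)^2\lesssim\int_{B_4(c)}|Vf|^2\,dA$, so that
\begin{equation}\label{eq:max}
\|\M f\|_\Lambda\lesssim\|f\|.
\end{equation}
We shall use the Lagrange polynomials
\[
\ell_j(\zeta):=\prod_{|m|\le n,\ m\ne j}\frac{\zeta-m}{j-m},\qquad |j|\le n .
\]
Applying Lemma \ref{lem:lagrange} to $F_y$ shows that for $p\in\{h,2h\}$ and $y,z\in\C$ with $|z-y|\le2p$,
\begin{equation}\label{eq:sample}
|Vf(z)|\lap\max_{|j|\le n}|Vf(y+jp)|+\delta\sup_{B_1(y)}|Vf| .
\end{equation}

\subsection{The algorithm}
Let $d$ be arbitrary again, and let $b\in\ell^2(\Lambda)$ be non-negative.

\begin{defn}
An \emph{edge} is a pair $\ed=(c,\beta)$, where $c\in\Lambda$ and $\beta$ is either a standard basis vector of $\C^d$ or $\mi$ times such a vector. Its endpoints are $\ed_\pm:=c\pm h\beta$, and its \emph{stencil} is $\Sigma_\ed:=\{c+\mi jh\beta:|j|\le n\}$. We set $m_\ed:=\max_{\Sigma_\ed}b$ and
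\[
\kappa_\ed:=e^{-2\pi h^2+2\pi\mi h\im(\bar c\cdot\beta)}\sum_{|j|\le n}\ell_j(-\mi)\,b(c+\mi jh\beta)^2 .
\]
A \emph{unit field} is a map $u$ from $\Lambda$ to the unit sphere of some $\C^k$. For such $u$ we define
\[
\rho_\ed(u):=m_\ed^{-1}\big|\,|\kappa_\ed|\,u(\ed_+)-\kappa_\ed\,u(\ed_-)\big|,
\]
with $\rho_\ed(u):=0$ if $m_\ed=0$, and
\begin{equation}\label{eq:J}
J(u):=\|w(I-\Gamma)(bu)\|_\Lambda^2+h^{2d}\sum_{\ed=(c,\beta)}w(c)^2\rho_\ed(u)^2 .
\end{equation}
\end{defn}
We will see that $\kappa_\ed$ estimates $Vf(\ed_+)\overline{Vf(\ed_-)}$ when $b$ is close to $|Tf|$. By Lemma \ref{lem:lagrange} we have $|\kappa_\ed|\lap m_\ed^2$. Hence
\begin{equation}\label{eq:trivial}
\rho_\ed(u)\lap m_\ed\qquad\text{and}\qquad J(u)\lap\|b\|_\Lambda^2 .
\end{equation}

\begin{rem}
The first term in \eqref{eq:J} is the PhaseCut objective. If $b^2=|Tf_1|^2+|Tf_2|^2$, then the field $u=(Tf_1,Tf_2)/b$ makes this term negligible, whether or not $b$ is close to the modulus of a Gabor transform. The second term is there to penalize such mixtures.
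\end{rem}

Assume now that $b$ has $N\ge1$ non-zero entries. Let $Z$ be the set of lattice points within distance $n$ of its support, so that $|Z|\lap N$. Then $J(u)$ depends only on $u|_Z$. Let $J_Z$ be obtained from $J$ by summing the first term over $Z$ only. By \eqref{eq:kernel} and Schur's test,
\begin{equation}\label{eq:trunc}
0\le J(u)-J_Z(u)\le\delta^2\|b\|_\Lambda^2 .
\end{equation}
The algorithm consists of three steps.
\begin{enumerate}[1.]
\item Find unit vectors $u(\lambda)\in\C^{|Z|}$, $\lambda\in Z$, which minimize $J_Z$ up to an additive error $\delta^2\|b\|_\Lambda^2$.
\item Draw $n$ independent standard complex Gaussian vectors $\xi\in\C^{|Z|}$. For each of them form $u_\xi(\lambda):=\sgn\langle u(\lambda),\xi\rangle$. Let $\tilde u$ be the one for which $\sum_Zw^2|(I-\Gamma)(bu_\xi)|^2$ is smallest.
\item Return $g:=T^*(b\tilde u)=h^{2d}\sum_\lambda b(\lambda)\tilde u(\lambda)\varphi_\lambda$.
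\end{enumerate}

We count operations on real numbers. Evaluating an elementary function or $w$, or drawing a Gaussian variable, is one operation. The quantity $J_Z(u)$ is an explicit linear function of the Gram matrix of the vectors $u(\lambda)$. So Step 1 is a semidefinite program over the positive semidefinite $|Z|\times|Z|$ matrices with unit diagonal, followed by a Cholesky factorization. In view of \eqref{eq:trivial}, the required relative accuracy is $e^{-O(n)}$. Interior point methods reach it in time polynomial in $|Z|$ and $n$, see \cite{NN}. Hence the whole algorithm runs in time polynomial in $N$ and $n$.

To state the result we put
\[
\E(f):=\big\|w(|Tf|-b)\big\|_\Lambda+\delta\big(\|f\|+\|b\|_\Lambda\big).
\]
\begin{thm}\label{thm:main}
The output of the algorithm satisfies $\|g\|\le2\|b\|_\Lambda$ and, with probability at least $1-2^{-n}$,
\[
\big\|w(|Tg|-b)\big\|_\Lambda\lap\inf_{f\in L^2(\R^d)}\E(f).
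\]
\end{thm}
Theorem \ref{thm:A} is the case $w=1$, since $\|f\|\le2\||Tf|-b\|_\Lambda+2\|b\|_\Lambda$ and $n^C\delta\le e^{-n}$ for large $n$.

The proof compares $J$ with a Dirichlet form which the algorithm never sees. Given $f\in L^2(\R^d)$, write $a:=|Vf|$ and $u_f:=\sgn Tf$. For $\lambda,\mu\in\Lambda$ write $\lambda\sim\mu$ if they differ in exactly one complex coordinate and $|\lambda-\mu|\le r$. For a unit field $\theta$ define $\D_f(\theta)\ge0$ by
\[
\D_f(\theta)^2:=h^{2d}\sum_{\lambda\sim\mu}w(\lambda)^2\min\{a(\lambda),a(\mu)\}^2\,|\theta(\lambda)-\theta(\mu)|^2 .
\]
\begin{prop}\label{prop:key}
For every non-negative $b\in\ell^2(\Lambda)$, every $f\in L^2(\R^d)$ and every unit field $\theta$,
\begin{align}
J(u_f)^{1/2}&\lap\E(f),\label{eq:k1}\\
\D_f(\theta)&\lap J(u_f\theta)^{1/2}+\E(f),\label{eq:k2}\\
\|w(I-\Gamma)(bu_f\theta)\|_\Lambda&\lap\D_f(\theta)+\E(f).\label{eq:k3}
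\end{align}
\end{prop}

\subsection{Basic case}
In this subsection $d=1$, and $b$, $f$ and $\theta$ are as in Proposition \ref{prop:key}. We begin with a single edge $\ed=(c,\beta)$. Put
\[
\alpha_\ed:=\max_{\Sigma_\ed}a,\qquad\nu_\ed:=\max_{\Sigma_\ed}|a-b|+\delta\M f(c).
\]
Each lattice point lies in $\lesssim n$ stencils, so \eqref{eq:max} gives
\begin{equation}\label{eq:nu}
h^2\sum_\ed w(c)^2\nu_\ed^2\lap\E(f)^2 .
\end{equation}
We call $\ed$ \emph{flat} if $a(\ed_+)$ and $a(\ed_-)$ are both at least $\alpha_\ed/100$.

\begin{lem}\label{lem:edge}
Every edge satisfies $\rho_\ed(u_f)\lap\nu_\ed$. Every flat edge satisfies
\[
\alpha_\ed\,|\theta(\ed_+)-\theta(\ed_-)|\lap\rho_\ed(u_f\theta)+\nu_\ed .
\]
\end{lem}
\begin{proof}
If $m_\ed\le\nu_\ed$, then both claims follow from \eqref{eq:trivial} and $\alpha_\ed\le m_\ed+\nu_\ed$. So assume that $m_\ed>\nu_\ed$. Consider the entire function
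\[
\sigma(\zeta):=F_c(\mi\beta\zeta)\,\overline{F_c(\mi\beta\bar\zeta)}\,e^{-\pi\zeta^2}.
\]
By \eqref{eq:recenter} we have $\sigma(\zeta)=a(c+\mi\beta\zeta)^2$ for real $\zeta$, and $|\sigma|\le e^{2\pi}\M f(c)^2$ on the unit circle. The same formula gives
\[
K:=Vf(\ed_+)\overline{Vf(\ed_-)}=e^{-2\pi h^2+2\pi\mi h\im(\bar c\beta)}\,\sigma(-\mi h).
\]
On $\Sigma_\ed$ we have $|a^2-b^2|\le\nu_\ed(2m_\ed+\nu_\ed)\le3m_\ed\nu_\ed$. Therefore Lemma \ref{lem:lagrange} yields
\[
|K-\kappa_\ed|\lap m_\ed\nu_\ed+\delta^2\M f(c)^2\le2m_\ed\nu_\ed .
\]
Since $Ku_f(\ed_-)=|K|u_f(\ed_+)$, it follows that
\[
\Big|m_\ed\rho_\ed(u_f\theta)-|K|\,|\theta(\ed_+)-\theta(\ed_-)|\Big|\le2|K-\kappa_\ed|\lap m_\ed\nu_\ed .
\]
A constant $\theta$ gives the first claim. For the second we may assume $\alpha_\ed>\nu_\ed$. Then $m_\ed\le2\alpha_\ed$, so flatness gives $|K|\gtrsim\alpha_\ed m_\ed$, and we divide by $m_\ed$.
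\end{proof}

\begin{proof}[Proof of \eqref{eq:k1} for $d=1$]
We have $|bu_f-Tf|=|b-a|$. So the first term of $J(u_f)$ is bounded by Lemma \ref{lem:frame}(iv), and the second by Lemma \ref{lem:edge} and \eqref{eq:nu}.
\end{proof}

The next step is the core of the argument. It relies on Lemma \ref{lem:contour}, which provides closed curves consisting of flat edges.

\begin{proof}[Proof of \eqref{eq:k2} for $d=1$]
Let
\[
G:=T^*(\theta\,Tf)\in L^2(\R;\C^k),\qquad R:=\theta\,Tf-TG=(I-\Gamma)(au_f\theta).
\]
By Lemma \ref{lem:frame} we have $\|G\|\le2\|f\|$ and $\|wR\|_\Lambda\lesssim J(u_f\theta)^{1/2}+\E(f)$. We collect the errors near $\lambda\in\Lambda$ in the quantity
\[
\Xi(\lambda):=\max_{|\mu-\lambda|\le2}|R(\mu)|+\max_{\ed=(c,\beta),\ |c-\lambda|\le2}\big(\rho_\ed(u_f\theta)+\nu_\ed\big)+\delta\M f(\lambda)+\delta\M G(\lambda).
\]
Each term under the maxima occurs for $\lap1$ points $\lambda$, and at these points $w$ has comparable values. With \eqref{eq:max} and \eqref{eq:nu} we get $\|w\Xi\|_\Lambda\lap J(u_f\theta)^{1/2}+\E(f)$. Each $\lambda$ has $\lesssim n^2$ neighbours $\mu\sim\lambda$, so it suffices to prove that
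\begin{equation}\label{eq:local}
\min\{a(\lambda),a(\mu)\}\,|\theta(\lambda)-\theta(\mu)|\lap\Xi(\lambda)\qquad\text{for }\mu\sim\lambda.
\end{equation}
This is clear if $a(\lambda)\le\delta\M f(\lambda)$, so we assume the contrary.

\textbf{Step a) A flat contour.}
The function $F_\lambda/(e^{2\pi}\M f(\lambda))$ satisfies the hypotheses of Lemma \ref{lem:contour}. Recall \eqref{eq:recenter}, and note that $e^{-\pi|\zeta|^2/2}\ge1/25$ for $|\zeta|\le1+r$. We obtain $t>0$ and a domain $U$ with connected boundary such that $B_r(\lambda)\subseteq U\subseteq B_1(\lambda)$ and
\begin{equation}\label{eq:flat}
t/50\le a(z)\le2t\qquad\text{whenever }\dist(z,\partial U)\le r .
\end{equation}

\textbf{Step b) The phase along the contour.}
Let $Y$ be the set of points of $2\Lambda$ within distance $r/2$ of $\partial U$. We regard $2\Lambda$ as a graph in which nearest neighbours are joined; two such neighbours are the endpoints of an edge. The points of $2\Lambda$ in a closed disc of radius $r/2$ form a connected subgraph, and two such discs with nearby centres have a point of $2\Lambda$ in common. As $\partial U$ is connected, so is $Y$.

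If both endpoints of $\ed$ lie in $Y$, then $\Sigma_\ed$ is within distance $r/2+(n+1)h\le r$ of $\partial U$. By \eqref{eq:flat}, $\ed$ is flat and $\alpha_\ed\ge t/50$. Let $\theta_0$ be the value of $\theta$ at some point of $Y$. We add up the estimate of Lemma \ref{lem:edge} along a path in $Y$, which has at most $|Y|\lap1$ edges. This gives
\begin{equation}\label{eq:onY}
a(y)\,|\theta(y)-\theta_0|\le2t\,|\theta(y)-\theta_0|\lap\Xi(\lambda),\qquad y\in Y .
\end{equation}

\textbf{Step c) The interior.}
Put $\psi:=G-f\theta_0$. Then
\begin{equation}\label{eq:psi}
V\psi=(\theta-\theta_0)Vf-R\qquad\text{on }\Lambda,
\end{equation}
so $|V\psi|\lap\Xi(\lambda)$ on $Y$ by \eqref{eq:onY}. Given $z\in\partial U$, let $y$ be a nearest point of $2\Lambda$. The points $y+2jh$, $|j|\le n$, are within distance $(2n+2)h\le r/2$ of $z$ and hence belong to $Y$. Moreover $B_1(y)\subseteq B_3(\lambda)$. Thus \eqref{eq:sample}, applied to $\psi$ with $p=2h$, gives $|V\psi(z)|\lap\Xi(\lambda)$.

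By \eqref{eq:recenter}, $|V\psi(z)|e^{\pi|z-\lambda|^2/2}$ is the norm of a holomorphic function of $z$. The maximum principle now shows that $|V\psi|\lap\Xi(\lambda)$ on all of $\overline U$. Both $\lambda$ and $\mu$ lie in $\overline U$, so \eqref{eq:psi} implies
\[
a(\lambda)|\theta(\lambda)-\theta_0|+a(\mu)|\theta(\mu)-\theta_0|\lap\Xi(\lambda).
\]
This proves \eqref{eq:local}.
\end{proof}

It remains to show that multiplying $Vf$ by a field of small Dirichlet energy nearly produces a Gabor transform. We prove slightly more, for use in Section \ref{sec:rec}.

\begin{lem}\label{lem:smooth}
There are a Lipschitz function $\vartheta:\C\to\C^k$ with $|\vartheta|\le1$ and $\psi\in L^2(\R;\C^k)$ with $\|\psi\|\le\|f\|$ such that, for every $s\in\C$, each of the quantities
\[
\|w(\theta-\vartheta)a\|_\Lambda,\quad\|w(\vartheta Vf-V\psi)\|_{\Lambda+s},\quad\|w(1-|\vartheta|)a\|_{\Lambda+s},\quad\|wa\nabla\vartheta\|_{L^2(\C)}
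\]
is $\lap\D_f(\theta)+\delta\|f\|$.
\end{lem}
\begin{proof}
For $\lambda\in\Lambda$ let $\lambda^*$ be a point at which $a$ is largest among $\lambda+jh$, $|j|\le n$. Define $\vartheta(\lambda):=\theta(\lambda^*)$, and extend $\vartheta$ bilinearly to each square $Q_\lambda:=\lambda+[0,h)+\mi[0,h)$. Since $a(\lambda^*)\ge a(\lambda)$ and $|\lambda^*-\lambda|\le r$, the first quantity is at most $\D_f(\theta)$.

Next, let
\[
o(\lambda):=\sup_{Q_\lambda}a\cdot\max_{\mu_1,\mu_2}|\theta(\mu_1^*)-\theta(\mu_2^*)|,
\]
where $\mu_1,\mu_2$ run through the corners of $Q_\lambda$. For every corner $\mu$, \eqref{eq:sample} gives $\sup_{Q_\lambda}a\lap a(\mu^*)+\delta\M f(\lambda)$. Furthermore $|\mu_1^*-\mu_2^*|\le r$, and each pair $(\mu_1^*,\mu_2^*)$ arises from $\lesssim n$ squares. Consequently
\[
\|wo\|_\Lambda\lap\D_f(\theta)+\delta\|f\|.
\]
On $Q_\lambda$ we have $(1-|\vartheta|)a\le o(\lambda)$ and $a|\nabla\vartheta|\lesssim o(\lambda)/h$. This bounds the third and fourth quantities.

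Finally, put $\psi:=V^*(\vartheta Vf)$. We use a weighted Cauchy formula of the type introduced in \cite{BA}. The Cauchy--Pompeiu formula for $\zeta\mapsto\vartheta(\zeta)F(\zeta)e^{\pi\bar\zeta(z-\zeta)}$, which has Gaussian decay, reads
\[
\vartheta(z)F(z)=\int_\C\vartheta(\zeta)F(\zeta)e^{\pi\bar\zeta(z-\zeta)}\,dA(\zeta)+\frac1\pi\int_\C\frac{e^{\pi\bar\zeta(z-\zeta)}}{z-\zeta}F(\zeta)\,\dbar\vartheta(\zeta)\,dA(\zeta).
\]
We multiply by $e^{-\pi|z|^2/2}$. By \eqref{eq:kernel} the first integral becomes $V\psi(z)$, and so
\[
|\vartheta Vf-V\psi|(z)\le\frac1\pi\int_\C\frac{e^{-\pi|z-\zeta|^2/2}}{|z-\zeta|}\,a(\zeta)|\dbar\vartheta(\zeta)|\,dA(\zeta).
\]
With $\chi(z):=|z|^{-1}e^{|z|-\pi|z|^2/2}$ this implies
\[
w(z)\,|\vartheta Vf-V\psi|(z)\lesssim h^{-1}\sum_{\lambda}w(\lambda)o(\lambda)\int_{Q_\lambda}\chi(z-\zeta)\,dA(\zeta).
\]
For $z\in\Lambda+s$ the sum is a discrete convolution of $wo$ with a sequence whose sum is $\|\chi\|_{L^1}<\infty$. Young's inequality bounds the second quantity.
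\end{proof}

\begin{proof}[Proof of \eqref{eq:k3} for $d=1$]
Apply Lemma \ref{lem:frame}(iv) and Lemma \ref{lem:smooth}, noting that
\[
bu_f\theta-T\psi=(b-a)u_f\theta+(\theta-\vartheta)Tf+(\vartheta\,Tf-T\psi).\qedhere
\]
\end{proof}

\subsection{General case}\label{sec:general}
For $1\le q\le d$ let $\mathcal L_q$ be the family of complex lines which pass through a point of $\Lambda$ and are parallel to the $q$-th coordinate axis. We identify each such line with $\C$ by means of $z_q$.

The functions $\varphi_z$ are tensor products. Hence the restriction of $Vf$ to $L\in\mathcal L_q$ equals $Vf_L$, where $f_L\in L^2(\R)$ is obtained by pairing $f$ with the factors of $\varphi_z$ in the other $d-1$ variables. Lemma \ref{lem:frame}(i) in these variables gives
\begin{equation}\label{eq:lines}
h^{2d-2}\sum_{L\in\mathcal L_q}\|f_L\|^2\le2\|f\|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key}]
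Let $\Gamma_q$ act as the one-dimensional operator $\Gamma$ on every line of $\mathcal L_q$. These operators commute, and $\Gamma=\Gamma_1\cdots\Gamma_d$. By Lemma \ref{lem:frame} they are bounded for the weighted norm, and $\|(I-\Gamma_q)\Gamma\|\lesssim\delta$ for the unweighted one. The identities
\[
I-\Gamma=\sum_q\Gamma_1\cdots\Gamma_{q-1}(I-\Gamma_q),\qquad I-\Gamma_q=(I-\Gamma_q)(I-\Gamma)+(I-\Gamma_q)\Gamma
\]
therefore show that
\begin{equation}\label{eq:tensor}
\|w(I-\Gamma)v\|_\Lambda\lesssim\sum_q\|w(I-\Gamma_q)v\|_\Lambda\lesssim\|w(I-\Gamma)v\|_\Lambda+\delta\|v\|_\Lambda .
\end{equation}

On each line $L$ we apply the one-dimensional inequalities to $f_L$ and to the restrictions of $b$, $w$ and $\theta$. We square them, multiply by $h^{2d-2}$, and sum over $L\in\mathcal L_q$ and over $q$. Every edge lies in exactly one of the lines, together with its stencil, and $\kappa_\ed$ agrees with its one-dimensional version. Every pair $\lambda\sim\mu$ also lies in exactly one line. So the edge terms and the Dirichlet forms add up to their $d$-dimensional counterparts. The terms $\E(f_L)^2$ add up to $\lesssim\E(f)^2$ by \eqref{eq:lines}. The remaining terms add up to $\sum_q\|w(I-\Gamma_q)v\|_\Lambda^2$ with $v=bu_f$ or $v=bu_f\theta$, and \eqref{eq:tensor} completes the proof.
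\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound on $\|g\|$ follows from Lemma \ref{lem:frame}(i). The infimum of $\E$ is at least $\delta\|b\|_\Lambda>0$, so we may fix $f$ with $\E(f)\le2\inf\E$.

Let $u$ be the result of Step 1, extended to a unit field on $\Lambda$ in any way, and put $\theta:=\overline{u_f}\,u$. The field $u_f$ competes in Step 1. So \eqref{eq:trunc} and \eqref{eq:k1} give
\[
J(u)\le J(u_f)+2\delta^2\|b\|_\Lambda^2\lap\E(f)^2 .
\]
By \eqref{eq:k2} it follows that $\D_f(\theta)\lap\E(f)$.

Rounding commutes with multiplication by $u_f$: almost surely $u_\xi=u_f\theta_\xi$, where $\theta_\xi(\lambda):=\sgn\langle\theta(\lambda),\xi\rangle$. We apply Lemma \ref{lem:round} to each term of the Dirichlet form and get
\[
\mathbb E\,\D_f(\theta_\xi)^2\lap\D_f(\theta)^2+\delta^2\|f\|^2\lap\E(f)^2 .
\]
Now \eqref{eq:k3} yields $\mathbb E\,\|w(I-\Gamma)(bu_\xi)\|_\Lambda^2\lap\E(f)^2$. By Markov's inequality, with probability at least $1-2^{-n}$ one of the $n$ trials gives at most twice the expected value. In that event \eqref{eq:trunc} shows that $\|w(I-\Gamma)(b\tilde u)\|_\Lambda\lap\E(f)$. It remains to observe that
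\[
\big||Tg|-b\big|\le|Tg-b\tilde u|=|(I-\Gamma)(b\tilde u)|\qquad\text{on }\Lambda.\qedhere
\]
\end{proof}

\section{Recovery from noisy samples}\label{sec:rec}
Theorem \ref{thm:main} controls $|\G g|$ on the lattice only. To deduce Theorems \ref{thm:B} and \ref{thm:C} we have to pass to the whole time-frequency plane. The function $|Vg|-|Vf|$ is not smooth, so cubature estimates are not available. We use Proposition \ref{prop:key} once more instead.

\subsection{Main results of this section}
For $f,g\in L^2(\R^d)$ let
\[
\Delta:=\big\|w(|Vg|-|Vf|)\big\|_\Lambda+\delta\big(\|f\|+\|g\|\big).
\]
\begin{thm}\label{thm:sampling}
For all $f,g\in L^2(\R^d)$ we have $\|w(|Vg|-|Vf|)\|_{L^2(\C^d)}\lap\Delta$.
\end{thm}
This is a consequence of the following statement, which says that two signals with similar samples differ by a slowly varying phase.
\begin{prop}\label{prop:phase}
Let $d=1$ and $f,g\in L^2(\R)$. There is a Lipschitz function $\vartheta:\C\to\C$ with $|\vartheta|\le1$ such that for all $s\in\C$
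\[
\|w(Vg-\vartheta Vf)\|_{\Lambda+s}+\|w(1-|\vartheta|)Vf\|_{\Lambda+s}+\|w\,Vf\,\nabla\vartheta\|_{L^2(\C)}\lap\Delta .
\]
The same bound holds with $L^2(\C)$ in place of $\Lambda+s$.
\end{prop}
Before proving these results we draw the conclusions.

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
In the first case take $w=1$. In the second take $w=e^{-\dist(\cdot,\Omega)}$, which equals $1$ on $\Omega$ and is at most $\delta$ on $\Lambda\setminus\Lambda'$. In both cases $\|b\|_\Lambda\le\varepsilon+2\|f\|$ and $\E(f)\lesssim\varepsilon+\delta\|f\|$. By Theorem \ref{thm:main} and the triangle inequality, with the stated probability we have
\[
\Delta\lap\varepsilon+\delta\|f\| .
\]
Theorem \ref{thm:B} now follows from Theorem \ref{thm:sampling}.

For Theorem \ref{thm:C}, let $\vartheta$ be as in Proposition \ref{prop:phase}. Choose $\gamma\in\C$ with $\|(\vartheta-\gamma)Vf\|_{L^2(\Omega)}\le C_P(f,\Omega)\|Vf\,\nabla\vartheta\|_{L^2(\Omega)}$, and let $\tau:=\sgn\gamma$. At every point we have $|\gamma-\tau|=||\gamma|-1|\le|\vartheta-\gamma|+1-|\vartheta|$, and therefore
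\[
|Vg-\tau Vf|\le|Vg-\vartheta Vf|+2|\vartheta-\gamma|\,|Vf|+(1-|\vartheta|)\,|Vf| .
\]
The $L^2(\Omega)$-norm of the right hand side is $\lap(1+C_P(f,\Omega))\Delta$.
\end{proof}

\begin{cor}\label{cor:cont}
Let $b\in L^2(\R^{2d})$ be non-negative and compactly supported. Draw $s$ uniformly from $[0,h)^{2d}$, run the algorithm with $w=1$ on the samples $b(\cdot+s)|_\Lambda$, and undo the shift by a time-frequency shift of the output. With probability at least $1/2$ the resulting $g$ satisfies
\[
\big\||\G g|-b\big\|_{L^2}\le n^C\inf_{f\in L^2(\R^d)}\big\||\G f|-b\big\|_{L^2}+e^{-n}\|b\|_{L^2}.
\]
\end{cor}
\begin{proof}
Fix $f$ for which $\varepsilon:=\||\G f|-b\|_{L^2}$ exceeds the infimum by at most $\delta\|b\|_{L^2}$. Then $\|f\|\le3\|b\|_{L^2}$. The mean of $\||\G f|-b\|_{\Lambda+s}^2$ over $s$ is $\varepsilon^2$, so $\||\G f|-b\|_{\Lambda+s}\le2\varepsilon$ with probability at least $3/4$. In that event the proof of Theorem \ref{thm:B} gives $\||\G g|-|\G f|\|_{L^2}\lap\varepsilon+\delta\|f\|$ with probability at least $1-2^{-n}$. The triangle inequality finishes the proof.
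\end{proof}

\subsection{Proofs of Proposition \ref{prop:phase} and Theorem \ref{thm:sampling}}
\begin{proof}[Proof of Proposition \ref{prop:phase}]
We use Proposition \ref{prop:key} with the data $b:=|Tg|$, for which $\E(g)\lesssim\delta\|g\|$ and $\E(f)\lesssim\Delta$. Let $\theta:=\overline{u_f}\,u_g$. Applying \eqref{eq:k1} to $g$ and then \eqref{eq:k2} to $f$, we find that
\[
\D_f(\theta)\lap J(u_g)^{1/2}+\E(f)\lap\Delta .
\]
Take $\vartheta$ and $\psi$ from Lemma \ref{lem:smooth}. This settles the second and third terms. For the first, note that $|Tg-\theta\,Tf|=\big||Tg|-|Tf|\big|$. Together with Lemma \ref{lem:smooth} this gives $\|wT(g-\psi)\|_\Lambda\lap\Delta$. By Lemma \ref{lem:frame}(iii) we get $\|wV(g-\psi)\|_{\Lambda+s}\lap\Delta$, and Lemma \ref{lem:smooth} bounds $\|w(V\psi-\vartheta Vf)\|_{\Lambda+s}$.

The $L^2$-version follows by averaging the squares over $s\in[0,h)^2$.
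\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
By averaging it suffices to show that
\begin{equation}\label{eq:shift}
\big\|w(|Vg|-|Vf|)\big\|_{\Lambda+s}\lap\Delta\qquad\text{for all }s\in\C^d .
\end{equation}
For $d=1$ this follows from Proposition \ref{prop:phase}, because
\[
\big||Vg|-|Vf|\big|\le|Vg-\vartheta Vf|+(1-|\vartheta|)|Vf| .
\]
If $d>1$ and only the $q$-th coordinate of $s$ is non-zero, we apply the case $d=1$ on every line of $\mathcal L_q$ and sum the squares using \eqref{eq:lines}. A translate of $|Vf|$ is the modulus of the transform of a time-frequency shift of $f$, and a translate of a weight is a weight. We may therefore shift one coordinate at a time, and \eqref{eq:shift} follows after $d$ steps.
\end{proof}

\appendix
\section{Auxiliary results}
We first record crude bounds for interpolation near the middle of equidistant nodes.
\begin{lem}\label{lem:lagrange}
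Let $|\zeta|\le2$ and $0<p\le2h$. Then $\sum_{|j|\le n}|\ell_j(\zeta)|\lesssim n^5$, and every $\C^k$-valued entire function $\Psi$ satisfies
\[
\Big|\Psi(p\zeta)-\sum_{|j|\le n}\ell_j(\zeta)\Psi(jp)\Big|\le\delta^2\max_{|z|=1}|\Psi(z)| .
\]
\end{lem}
\begin{proof}
The denominator of $\ell_j$ has modulus $(n+j)!\,(n-j)!\ge(n!)^2$. The numerator has modulus at most $\prod_{|m|\le n}(|m|+2)\le((n+2)!)^2$. Hence $|\ell_j(\zeta)|\le(n+2)^4$.

With $P(z):=\prod_{|j|\le n}(z-jp)$, Hermite's formula expresses the error as
\[
\frac1{2\pi\mi}\int_{|z|=1}\frac{P(p\zeta)}{P(z)}\,\frac{\Psi(z)}{z-p\zeta}\,dz .
\]
Its modulus is at most $2\,(2(n+2)p)^{2n+1}\max_{|z|=1}|\Psi|$. Since $p\le2n^{-4}$, the factor in front is below $\delta^2$ for large $n$.
\end{proof}

The construction of contours uses the Beurling--Nevanlinna theorem \cite[Theorem 4.5.6]{Ra}. It states that if $v\le0$ is subharmonic on $B_1$ and $\inf_{|\xi|=s}v(\xi)\le-1$ for all $0\le s<1$, then
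\begin{equation}\label{eq:BN}
v(\xi)\le-\frac2\pi\arcsin\frac{1-|\xi|}{1+|\xi|}\le-1+2\sqrt{|\xi|},\qquad\xi\in B_1 .
\end{equation}
\begin{lem}\label{lem:contour}
Let $\Phi$ be entire with $|\Phi|\le1$ on $B_2$ and $|\Phi(0)|\ge e^{-3n}$. Then there are $t>0$ and a domain $U$ with connected boundary such that $B_r\subseteq U\subseteq B_1$ and
\[
t/2\le|\Phi(\zeta)|\le2t\qquad\text{whenever }\dist(\zeta,\partial U)\le r .
\]
\end{lem}
\begin{proof}
We start with a claim. \emph{Let $E\subseteq\overline{B_1}$ be connected with diameter at least $1$, and let $z\in E$. Suppose that $t:=|\Phi(z)|\ge e^{-3n}$ and that $|\Phi|\le2t$ on $E$. Then $|\Phi(\zeta)-\Phi(z)|\le t/2$ for $|\zeta-z|\le3r$.}

To see this, we show that $|\Phi|\le2e^6t$ on the disc of radius $n^{-2}/2$ about $z$. This is trivial if $2t\ge1$. Otherwise, note that $E$ meets every circle about $z$ of radius less than $1/2$. So \eqref{eq:BN} applies to $v(\xi):=\log|\Phi(z+\xi/2)|/\log(1/(2t))$. For $|\xi|\le n^{-2}$ it gives
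\[
\log|\Phi(z+\xi/2)|\le\log(2t)+\frac2n\log\frac1{2t}\le\log(2t)+6 .
\]
Since $r\le10n^{-3}$, the Schwarz lemma now yields $|\Phi(\zeta)-\Phi(z)|\lesssim t/n$ for $|\zeta-z|\le3r$. This proves the claim for large $n$.

Let $t_0:=\max_{\overline{B_r}}|\Phi|\ge e^{-3n}$. For $s>t_0$ let $U_s$ be the component of $B_1\cap\{|\Phi|<s\}$ which contains $\overline{B_r}$. Call $s$ \emph{trapped} if $\overline{U_s}\subseteq B_1$. The sets $U_s$ increase with $s$, and no $s>1$ is trapped. If $s$ is not trapped, then $\overline{U_s}$ is connected, has diameter at least $1$, and $|\Phi|\le s$ on it.

Suppose first that $2t_0$ is not trapped. Apply the claim with $E=\overline{U_{2t_0}}$ at a point $z\in\overline{B_r}$ where $|\Phi(z)|=t_0$. It shows that $U=B_r$ and $t=t_0$ have the required properties.

Otherwise let $s^*\ge2t_0$ be the supremum of the trapped levels, and pick $t\in(s^*/2,s^*)$. Then $t$ is trapped and $2t$ is not. By the maximum principle $U:=U_t$ is simply connected, so its boundary is connected. Every $z\in\partial U$ satisfies $|\Phi(z)|=t$ and lies in $E=\overline{U_{2t}}$. The claim applies at each of these points.
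\end{proof}

Finally, we estimate the effect of rounding on a pair of nearby vectors.
\begin{lem}\label{lem:round}
Let $x,y\in\C^k$ be unit vectors and let $\xi$ be a standard complex Gaussian vector. Then
\[
\mathbb E\,\big|\sgn\langle x,\xi\rangle-\sgn\langle y,\xi\rangle\big|^2\lesssim n^2|x-y|^2+\delta^2 .
\]
\end{lem}
\begin{proof}
Assume $x\ne y$, and put $X:=\langle x,\xi\rangle$ and $X':=\langle y,\xi\rangle$. Both $|X|^2$ and $|X-X'|^2/|x-y|^2$ are exponentially distributed with mean $1$. So outside an event of probability at most $2\delta^2$ we have $|X|\ge\delta$ and $|X-X'|^2\le4n|x-y|^2$. Since $|\sgn X-\sgn X'|\le2\min\{1,|X-X'|/|X|\}$, the expectation is at most
\[
8\delta^2+16n|x-y|^2\int_{\delta^2}^\infty\frac{e^{-t}}t\,dt\le8\delta^2+16n(4n+1)|x-y|^2 .\qedhere
\]
\end{proof}

\end{document}
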